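\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sS}{\mathcal S}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Def}{\operatorname{Def}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\title[Ruled divisors in multiples of a polarization]{Ruled divisors in multiples of a polarization on IHS manifolds of arbitrary deformation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
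Beri, Mongardi and Pacienza conjectured that a polarized irreducible holomorphic symplectic (IHS) manifold contains infinitely many ruled divisors in multiples of the polarization. We prove this for every IHS manifold with $b_2\geq 5$ which is not defined over $\Qb$, whatever its deformation type, Picard lattice and polarization. We also show that, in each moduli space, only finitely many members contain fewer than a prescribed number of such divisors. The divisors are obtained by regenerating two rulings whose classes are symmetric with respect to the polarization.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$. A polarization is a primitive ample line bundle, and a prime divisor is called \emph{ruled} if it is covered by rational curves. This paper is about the following statement.

\begin{conjecture}[{\cite[Conjecture 1.2]{BMP}}]\label{conj}
Let $(X,H)$ be a polarized IHS manifold. Then $\bigcup_{m>0}|mH|$ contains infinitely many ruled prime divisors.
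\end{conjecture}

In dimension two this is the complex case of \cite[Chapter 13, Conjecture 0.2]{Huy16}. The theorems of \cite{BHT,LL,CGL} provide infinitely many rational curves on K3 surfaces, but do not place their classes on a given ray when the Picard number is at least two.

In higher dimension, Conjecture \ref{conj} is proved in \cite{MP} for the very general polarized manifold of $K3^{[n]}$ or generalized Kummer type, building on \cite{CMP}. For the same two types, \cite[Theorem 1.4]{BMP} gives infinitely many ample ruled divisors, with no condition on their classes, if $X$ is not defined over $\Qb$ or if its Picard number is neither one nor maximal. Conjecture \ref{conj} itself is obtained there for manifolds not defined over $\Qb$ only conditionally, assuming the weaker statement for those defined over $\Qb$; see \cite[Section 4]{BMP}. For the existence of ruled divisors on some manifolds of OG10 type we refer to \cite{Ber}.

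Our main result is unconditional and does not refer to the known examples.

\begin{theorem}\label{thm:main}
Let $X$ be a projective IHS manifold with $b_2(X)\geq 5$ which is not defined over $\Qb$. Then Conjecture \ref{conj} holds for every polarization $H$ of $X$. More precisely, there are prime divisors $D_k\in|m_kH|$, $k\geq 1$, ruled by integral rational curves whose degrees tend to infinity.
\end{theorem}

Thus the conjecture has at most countably many exceptions with $b_2\geq5$. This applies to K3 surfaces, to the types $K3^{[n]}$, generalized Kummer, OG6 and OG10, and to any other type with $b_2\geq 5$ that may exist. The next result also covers manifolds defined over $\Qb$, including those of Picard number one or maximal.

\begin{theorem}\label{thm:finite}
Fix positive integers $n,d,N$. Up to isomorphism, all but finitely many polarized IHS manifolds $(X,H)$ with $\dim X=2n$, $b_2(X)\geq5$ and $H^{2n}=d$ contain at least $N$ ruled prime divisors in $\bigcup_{m>0}|mH|$.
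\end{theorem}

\begin{remark}
We fall short of the full conjecture in two respects. The finite set of Theorem \ref{thm:finite} may grow with $N$, so we do not decide Conjecture \ref{conj} for a given manifold over $\Qb$. We also say nothing about the hypothetical cases $b_2=3,4$.
\end{remark}

The general scheme of the proof is classical. As in \cite{BHT,BMP}, we spread $X$ out to a non-isotrivial family and move to a fibre whose Picard number jumps. As in \cite{MM}, and in the regeneration results of \cite{CGL,MP}, we then smooth a union of rational curves whose classes do not deform separately. The only rational curves which we take as input are those in the singular fibres of Lagrangian fibrations. Such fibrations exist in every deformation class with $b_2\geq5$, by the recent proof of the SYZ conjecture \cite{EM,OAI}.

The difficulty is to obtain an \emph{integral} curve \emph{exactly} on the ray of $h=c_1(H)$. We use only two curves, of classes $\beta$ and $s_h\beta$, where $s_h$ is the rational isometry which fixes $h$ and acts by $-1$ on $h^\perp$. This requires two new ingredients. The first is an orbit of an arithmetic group all of whose elements $\beta$ are, together with $s_h\beta$, minimal classes of rulings (Proposition \ref{prop:orbit}). The second is a supply of fibres on which no wall separates $h$ from $\beta$ or $s_h\beta$ (Proposition \ref{prop:walls}). On these fibres the two rulings cannot break. We find such fibres in an arbitrary non-isotrivial family, although we do not know their Picard lattices.

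For the basic theory of IHS manifolds we refer to \cite{Huy99,Mar11}.

\section{Regeneration of pairs of rulings}\label{s:reg}

Fix a deformation class of IHS manifolds of dimension $2n\geq 2$ with $b:=b_2\geq5$. Let $L$ be its Beauville--Bogomolov--Fujiki lattice, of signature $(3,b-3)$, and write $q(x)=(x,x)$. Let $\fM$ be a connected component of the moduli space of marked manifolds. For $Y\in\fM$ we identify $H^2(Y,\Z)$ with $L$, and we regard classes of curves as elements of $L^\vee\subset L_\Q$. The symplectic form is denoted by $\sigma$. For $C>0$ we set
\[
\sS(C)=\{\delta\in L:\ -C\leq q(\delta)<0\}.
\]
We will use the following results.
\begin{itemize}
\item[(F1)] The period map of $\fM$ is a surjective local isomorphism. Its fibre over a period which is orthogonal to no negative vector of $L$ is a single point \cite{Huy99}, \cite{Ver}, \cite[Theorem 2.2]{Mar11}.
\item[(F2)] The subgroup $\Gamma\subset O(L)$ which preserves $\fM$ has finite index \cite{Ver}, \cite[Theorem 8.2]{BL}.
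\item[(F3)] There is a constant $C_0$ with the following property. For every $Y\in\fM$, the K\"ahler cone is a connected component of the complement in the positive cone of the hyperplanes $\delta^\perp$, where $\delta$ runs through a subset of $\sS(C_0)\cap\NS(Y)$ \cite{AV15,AV20}.
\item[(F4)] A nontrivial nef isotropic line bundle on an IHS manifold is semiample and defines a Lagrangian fibration \cite[Theorem 1.2]{EM}, \cite{OAI}.
\end{itemize}

The following lemma is well known, cf.\ \cite{AV15,CMP}.

\begin{lemma}\label{lem:ruling}
Let $D\subset Y$ be a ruled prime divisor.
\begin{enumerate}
\item There is a unique family of integral rational curves covering $D$. It has a model $p:\mathcal U\to B$, $u:\mathcal U\to Y$, with $\mathcal U$ and $B$ smooth and compact, $\dim B=2n-2$ and $u$ bimeromorphic onto $D$. Moreover $u^*\sigma=p^*\sigma_B$ for a generically nondegenerate holomorphic two-form $\sigma_B$.
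\item Let $R$ be the class of these curves. Then $[D]=\lambda R$ with $\lambda>0$.
\item If $Y$ is projective, then $q(R)\geq-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of the cycle space of $Y$ are compact, so a covering family has a smooth compact model $p,u$, with $B$ bimeromorphic to a subvariety of the cycle space. The general fibre of $p$ is $\mathbb P^1$, hence $u^*\sigma$ comes from $B$. The curves are therefore tangent to the kernel of $\sigma|_D$, which has rank one on $D_{\rm reg}$. So they are the closures of the leaves of this foliation, and (1) follows.

For $\alpha\in H^{1,1}(Y)$, the Fujiki relation gives a constant $c>0$ such that
\[
c\,(\alpha,D)=\int_D\alpha\,(\sigma\bar\sigma)^{n-1}=(\alpha,R)\int_B(\sigma_B\bar\sigma_B)^{n-1}.
\]
The last integral is positive, which proves (2). For (3) we may assume $q(D)<0$. Then $(D,R)\in\{-1,-2\}$ by \cite{Dru} and \cite[Section 3]{Mar13}, so $q(R)=(D,R)^2/q(D)\geq-4$.
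\end{proof}

In this situation we say that $R$ \emph{rules} $D$, and that $R$ is a \emph{ruling class on $Y$}. For $\beta\neq0$ of type $(1,1)$, let $\Def(Y,\beta)\subset\Def(Y)$ be the smooth hypersurface along which $\beta$ stays of type $(1,1)$. The next statement is a variant of \cite[Section 3]{CMP} and of the regeneration principle of \cite{MP}, with a proof based on the dimension count of \cite{Ran}. We give the details because we need the exact class of the regenerated curve.

\begin{proposition}\label{prop:reg}
Let $Y\in\fM$.
\begin{enumerate}
\item If $\beta$ is a ruling class on $Y$, then it is a ruling class on $Y_t$ for all $t\in\Def(Y,\beta)$ near $0$.
\item Let $R_1,R_2$ be non-proportional ruling classes on $Y$ with $(R_1,R_2)>0$, and let $\beta=R_1+R_2$. Then $\beta$ is a ruling class on $Y_t$ for all $t\in\Def(Y,\beta)$ near $0$ such that $R_1$ is not of type $(1,1)$ on $Y_t$.
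\end{enumerate}
\end{proposition}

\begin{proof}
We prove (2) and indicate the simplifications for (1). Let $D_i,\mathcal U_i,B_i$ be attached to $R_i$ as in Lemma \ref{lem:ruling}. We have $D_1\neq D_2$ and $(R_1,D_2)>0$.

\emph{Step 1: a family of stable maps.} The general curve of the first ruling meets $D_2$ in a nonempty finite set. Following one intersection point over a small open subset of $B_1$, we get a submanifold $Z\subset D_1\cap D_2$ of dimension $2n-2$ on which $\sigma$ is nondegenerate. After shrinking $Z$ we can lift it to $\mathcal U_2$. There $\sigma$ comes from $B_2$, so $Z\to B_2$ is a local isomorphism. Hence the general point of $Z$ lies on a general curve of each ruling. Gluing the normalizations of these curves at that point, we obtain a family $V$ of genus zero stable maps of class $\beta$, where $V$ is a small ball in $B_1$. In case (1), we take for $V$ a small ball of general curves of the ruling.

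\emph{Step 2: near a general $f_0\in V$, the space $\overline M_0(Y,\beta)$ coincides with $V$ as a set.} Every irreducible component $M$ through $f_0$ contains $V$, and it suffices to show that $\dim M=2n-2$. The locus swept out by $M$ contains $D_1\cup D_2$ and is not $Y$, as $Y$ is not uniruled. This locus is therefore reducible, so the general member of $M$ still has two components. They sweep out $D_1$ and $D_2$, and this gives dominant maps $M\dashrightarrow B_i$.

The pull-backs of $\sigma_{B_1}$ and $\sigma_{B_2}$ to $M$ agree, since both are the pull-back of $\sigma$ by evaluation at the node. So the differentials of the two maps have the same kernel at a general point. On the other hand $M\dashrightarrow B_1\times B_2$ is generically finite onto its image, because two distinct integral curves meet in finitely many points. Thus $\dim M=2n-2$. In case (1), $M$ sweeps out the divisor, and we conclude by Lemma \ref{lem:ruling}(1).

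\emph{Step 3: deformation.} Let $\mathcal N$ be the germ at $f_0$ of the space of stable maps to the fibres of the Kuranishi family. The usual estimate gives
\[
\dim\mathcal N\geq(2n-3)+\dim\Def(Y)=(2n-2)+\dim\Def(Y,\beta),
\]
and $\mathcal N$, with its reduced structure, lies over $\Def(Y,\beta)$. At a general point of the first component of $f_0$, choose coordinates $(x,y,z)\in\C\times\C\times\C^{2n-2}$ on $Y$ in which the curves of the ruling are $\{y=0,\ z=\text{const}\}$. Extend them to the Kuranishi family. Each $f\in\mathcal N$ meets $\{x=0\}$ transversally at one point of this chart, with last coordinate $z(f)$. By Step 2, $f_0$ is isolated in its fibre for the map
\[
(z,t):\mathcal N\longrightarrow\C^{2n-2}\times\Def(Y,\beta).
\]
By the dimension estimate, this map is finite and surjective on germs. So for every small $t$, some component of $\mathcal N_t$ sweeps out a set of dimension at least $2n-1$ in $Y_t$.

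If $R_1$ is not of type $(1,1)$ on $Y_t$, the maps in $\mathcal N_t$ have smooth domain. This is automatic in case (1). They are birational onto their images, because they meet $\{x=0\}$ only once in the chart. As $Y_t$ is not uniruled, the corresponding component of $\overline M_0(Y_t,\beta)$ sweeps out a prime divisor ruled by $\beta$.
\end{proof}

We call $\beta\in L^\vee$ a \emph{ruling class} if it is a ruling class on some $Y\in\fM$. It is \emph{minimal} if $t\beta$ is not a ruling class for any $0<t<1$. A line which contains a ruling class contains a minimal one. The set of minimal ruling classes is stable under $\Gamma$. It is also stable under $-1$: the conjugate manifold $\overline Y$ lies on a twistor line through $Y$, hence in $\fM$, and conjugation reverses the orientation of curves.

\begin{lemma}\label{lem:persist}
Let $\beta$ be a ruling class with $q(\beta)\geq0$. Let $Y\in\fM$ be such that $\beta$ is of type $(1,1)$ and positive on K\"ahler classes. Then there is a ruling class $R$ on $Y$ such that $\beta-R$ is zero or the class of an effective curve. If $\beta$ is minimal and $R$ is proportional to $\beta$, then $R=\beta$.
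\end{lemma}

\begin{proof}
Let $\fM_\beta^+\subset\fM$ be the set of all $Y$ as in the statement. We first check that it is connected. The locus of periods orthogonal to $\beta$ has two connected components. Indeed, it is the space of oriented positive planes in $\beta^\perp$ if $q(\beta)>0$, and an affine bundle over the analogous space for $\beta^\perp/\beta$ if $q(\beta)=0$. By (F1), the period map over each component is open, surjective, and injective over a dense subset. So the preimage of each component is connected. The sign of $\beta$ on K\"ahler classes is locally constant and is reversed by conjugation, hence $\fM_\beta^+$ is one of these two preimages.

Locally over $\fM^+_\beta$, the relative space of genus zero stable maps of class $\beta$ is proper. The locus where these maps sweep out a set of dimension at least $2n-1$ is therefore closed and analytic. It has nonempty interior by Proposition \ref{prop:reg}(1), so it is all of $\fM_\beta^+$. Thus $Y$ contains a prime divisor covered by components of stable maps of class $\beta$, and we take for $R$ the class which rules it. If $R=t\beta$, pairing with a K\"ahler class gives $0<t\leq1$. This proves the last assertion.
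\end{proof}

\section{Symmetric pairs of ruling classes}

For $h\in L$ with $q(h)>0$, let $s_h\in O(L_\Q)$ be the involution
\[
s_h(x)=\frac{2(x,h)}{q(h)}\,h-x,
\]
and let $\Gamma_h=\{g\in\Gamma:\ s_hgs_h\in\Gamma\}$. Since $s_h$ is rational, $\Gamma_h$ has finite index in $O(L)$ by (F2). Its elements need not fix $h$. In this section we prove the following.

\begin{proposition}\label{prop:orbit}
For every $h\in L$ with $q(h)>0$ there is $\beta_0\in L^\vee$ with $q(\beta_0)>0$ such that $\beta$ and $s_h\beta$ are minimal ruling classes for all $\beta\in\pm\Gamma_h\beta_0$.
\end{proposition}

We start with isotropic classes.

\begin{lemma}\label{lem:iso}
Every isotropic line of $L_\Q$ contains a ruling class.
\end{lemma}

\begin{proof}
Choose $Y\in\fM$ such that $\NS(Y)_\Q$ is the given line. It suffices to show that $Y$ contains a ruled divisor. By (F3) one generator of $\NS(Y)$ is nef, so (F4) gives a Lagrangian fibration $\pi:Y\to B$. It is equidimensional by a theorem of Matsushita, see \cite{HM}. By \cite{HO09,HO11}, the fibre over a general point of a divisorial component $\Delta_j$ of the discriminant either has a uniruled component or has smooth reduction.

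Suppose that $Y$ contains no ruled divisor, so that the second case occurs for all $j$. Then there is a smooth open set $U\subset B$, with complement of codimension at least two, over which the $\Delta_j$ are smooth and disjoint, $\pi$ is smooth outside them, and $\pi^*\Delta_j=m_jE_j$ with $E_j$ smooth over $\Delta_j$. Give $U$ the orbifold structure of order $m_j$ along $\Delta_j$. Then $\pi^{-1}(U)$ is a smooth proper torus fibration over this orbifold. Its total space is simply connected, being the complement in $Y$ of a subset of codimension at least two. So the orbifold is simply connected, and the local system of the first cohomology groups of the fibres is constant. The Leray spectral sequence degenerates over $\Q$, because $Y$ is K\"ahler. Hence $b_1(\pi^{-1}(U))\geq2n$, a contradiction.
\end{proof}

Recall that for an isotropic vector $e$ and $v\in e^\perp$, the \emph{Eichler transvection}
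\begin{equation}\label{eq:eichler}
E_{e,v}(x)=x+(x,e)v-(x,v)e-\tfrac12q(v)(x,e)e
\end{equation}
is an isometry, and $v\mapsto E_{e,v}$ is a homomorphism. If $e$ and $v$ are rational, some positive power of $E_{e,v}$ lies in any given finite index subgroup of $O(L)$. By Meyer's theorem $L$ contains nonzero isotropic vectors. Rational isotropic lines are therefore dense among the real ones.

Planes without short negative vectors were constructed in \cite{AV17}. We need them inside a prescribed orbit.

\begin{lemma}\label{lem:plane}
Let $\Gamma'\subset O(L)$ have finite index, let $C>0$, and let $u,f\in L_\Q$ be nonzero with $q(u)>0=q(f)$. Then there is $g\in\Gamma'$ such that $(u,gf)\neq0$ and the plane $\Q u+\Q\,gf$ does not meet $\sS(C)$.
\end{lemma}

\begin{proof}
We may assume $u,f\in L$. Choose an isotropic $e\in L$ with $(e,u)(e,f)\neq0$, and $v\in2L\cap e^\perp$ with $q(v)\neq0$ and $E_{e,v}\in\Gamma'$. Put $f_k=E_{e,kv}(f)$. Then $(u,f_k)$ is a polynomial of degree two in $k$.

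The coordinates of $u\wedge f_k$ are integral polynomials in $k$. They have no common complex root, since $f_k$ is nonzero and isotropic for all $k\in\C$. So they generate the unit ideal of $\Q[k]$, and the greatest common divisor of their values at any integer divides a fixed integer $m>0$. Every $\delta\in L\cap(\Q u+\Q f_k)$ can thus be written as $(xu+yf_k)/m$ with $x,y\in\Z$, and
\[
m^2q(\delta)=x\bigl(xq(u)+2y(u,f_k)\bigr).
\]
If $\delta\in\sS(C)$, then $xy\neq0$ and both factors on the right have absolute value at most $m^2C$. This is impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
We use the following observation twice. Let $u\in L$ be positive, and let $\alpha$ be a minimal ruling class orthogonal to $u$. For $g\in\Gamma_u$ we have
\begin{equation}\label{eq:mirror}
s_u(g\alpha)=(s_ugs_u)(-\alpha),
\end{equation}
so $g\alpha$ and $s_u(g\alpha)$ are both minimal ruling classes. It therefore suffices to find a ruling class of positive square orthogonal to $h$.

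Choose an isotropic $f\in L$ with $(f,h)\neq0$. The lattice $\{f,h\}^\perp$ has signature $(2,b-4)$, so it contains a positive vector $u$. By Lemma \ref{lem:iso} there is a minimal ruling class $\alpha\in\Q f$. By Lemma \ref{lem:plane} there is $g\in\Gamma_u$ such that $\Pi=\Q u+\Q\,g\alpha$ is a hyperbolic plane disjoint from $\sS(C_0)$. By \eqref{eq:mirror}, $\alpha_1=g\alpha$ and $\alpha_2=s_u\alpha_1$ are minimal ruling classes. They span the two isotropic lines of $\Pi$, and $(\alpha_1,\alpha_2)=2(\alpha_1,u)^2/q(u)>0$.

Take $Y\in\fM$ with $\NS(Y)_\Q=\Pi$. Replacing $Y$ by $\overline Y$ if necessary, we may assume that $\alpha_1,\alpha_2$ lie in the closure of the positive cone. They are then nef by (F3). Let $R_i$ be the class given by Lemma \ref{lem:persist} for $\alpha_i$. The numbers $(R_i,\alpha_i)$ and $(\alpha_i-R_i,\alpha_i)$ are nonnegative with sum zero. So $R_i\in\Pi\cap\alpha_i^\perp=\Q\alpha_i$, and hence $R_i=\alpha_i$. By Proposition \ref{prop:reg}(2), $\alpha_1+\alpha_2$ is a ruling class. It is a nonzero multiple of $u$, so it has positive square and is orthogonal to $h$.
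\end{proof}

\section{Noether--Lefschetz points without walls}

This section concerns only periods. Let $h\in L$ be positive, and let $z\mapsto\sigma_z\in h^\perp\otimes\C$ be a holomorphic map on a disc $\Delta$, with $q(\sigma_z)=0$ and $(\sigma_z,\bar\sigma_z)>0$. We assume that $z\mapsto[\sigma_z]$ is not constant, and we put
\[
\Lambda=\{x\in L:\ (x,\sigma_z)=0\text{ for all }z\in\Delta\}.
\]
This lattice contains $h$, and $\Lambda\cap h^\perp$ is negative definite. At a point of $\Delta$ where a given class becomes of type $(1,1)$, other classes may do so as well. The next result controls the short ones among them.

\begin{proposition}\label{prop:walls}
Let $\Gamma'\subset O(L)$ have finite index, let $C>0$, and let $\beta_0\in L_\Q$ with $q(\beta_0)>0$. Then there are $\beta_k\in\pm\Gamma'\beta_0$ and $z_k\in\Delta$, for $k\gg0$, such that
\begin{itemize}
\item[(i)] $(\beta_k,h)\to+\infty$;
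\item[(ii)] $(\beta_k,\sigma_{z_k})=0$ and $\beta_k\notin\Lambda_\Q$;
\item[(iii)] every $\delta\in\sS(C)$ with $(\delta,\sigma_{z_k})=0$ satisfies $(\delta,\beta_k)\neq0$ and $(\delta,h)(\delta,\beta_k)\geq0$.
\end{itemize}
\end{proposition}

We will take for $\beta_k$ the images of one vector under the powers of a transvection fixing an isotropic vector $e$. The segment from $h$ to $\beta_k$ then has two ends, each of which is bounded in a suitable marking, and a middle part deep in the cusp defined by $e$. Walls near a cusp are studied, for other purposes, in \cite{OO,EM}; for the density of Noether--Lefschetz loci chosen with regard to walls, compare \cite{ASV}.

We use repeatedly the following fact. In a nondegenerate lattice, only finitely many vectors of square at least $-C$ are orthogonal to some member of a given compact family of maximal positive definite subspaces. Indeed, the orthogonal complements of these subspaces are uniformly negative definite.

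\begin{proof}
Write $\sS=\sS(C)$.

\emph{Step 1: choice of $e$.} The hyperplanes $\delta^\perp$, $\delta\in\sS\cap\Lambda$, are locally finite in the positive cone of $\Lambda_\R$. Let $\mathcal K\subset\Lambda_\R$ be an open convex cone around $h$ which meets only the finitely many of them that contain $h$.

Fix $z_1\in\Delta$. The real vectors orthogonal to $\Lambda$ and to $\sigma_{z_1}$ form a negative definite space. It contains a vector $\gamma$ such that $z\mapsto(\gamma,\sigma_z)$ is not identically zero. Otherwise each $\sigma_z$ would be an isotropic vector of $\C\sigma_{z_1}+\C\bar\sigma_{z_1}$, and $[\sigma_z]$ would be constant. Scale $\gamma$ so that $h+\gamma$ is isotropic, and approximate the ray of $h+\gamma$ by rational isotropic rays. Using Rouch\'e's theorem we find an isotropic $e\in L$, with $(e,h)>0$, such that
\begin{itemize}
\item[(a)] the function $\varphi(z)=(e,\sigma_z)$ has a zero $z_0\in\Delta$ of finite order $m$;
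\item[(b)] the orthogonal projection of $e$ to $\Lambda_\R$ lies in $\mathcal K$, and on no hyperplane $\delta^\perp$ with $\delta\in\sS\cap\Lambda$.
\end{itemize}
Choose a coordinate $\zeta$ at $z_0$ with $\varphi=\zeta^m$.

By Lemma \ref{lem:plane}, after replacing $\beta_0$ by an element of $\pm\Gamma'\beta_0$, we may assume that $a:=(\beta_0,e)>0$ and that $\Pi=\Q e+\Q\beta_0$ does not meet $\sS$. Let $e'\in\Pi$ be the isotropic vector with $(e,e')=1$. The space $V=\Pi^\perp$ has signature $(2,b-4)$. Let $V'\subset V$ be the lattice obtained by projecting $L$ orthogonally to $V$. We write
\[
\beta_0=ae'+ce,\qquad \sigma_z=\varphi(z)e'+x(z)+\psi(z)e,\qquad x(z)\in V_\C.
\]
The real and imaginary parts of $x_0=x(z_0)$ span a positive plane in $V_\R$.

\emph{Step 2: choice of the transvection.} For $w\in V_\R$ with $q(w)<0$ put
\[
\kappa=\kappa(w)=\frac{2(w,x_0)}{q(w)}.
\]
Such $w$ exist because $b\geq5$. For $y\in V_\R$ and $\mu\in[0,1]$ we have
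\[
q\Bigl(y-2\mu\frac{(y,w)}{q(w)}w\Bigr)=q(y)-4\mu(1-\mu)\frac{(y,w)^2}{q(w)}\geq q(y).
\]
So the real and imaginary parts of $x_0-\mu\kappa w$ also span a positive plane.

Fix a closed ball $K\subset V_\R$ on which $q<0$ and $\kappa\neq0$. Let $F$ be the set of nonzero $v\in V'$ with $q(v)\geq-C$ which are orthogonal to $x_0-\mu\kappa(w)w$ for some $w\in K$ and $\mu\in[0,1]$. This set is finite. For $v\in F$ consider the meromorphic function
\[
g_v(z)=(v,x(z))/\varphi(z).
\]
We choose a rational $w\in K$ such that, for all $v\in F$,
\begin{itemize}
\item[(c)] $(v,x_0-\kappa w)\neq0$;
\item[(d)] if $g_v$ has a pole at $z_0$, with leading term $c_v\zeta^{-j}$, then $c_v^m\kappa^{-j}\notin\R$.
\end{itemize}
This is possible. Condition (c) fails only when $q(w)(v,x_0)=2(w,x_0)(w,v)$. This equation in $w$ is nontrivial, since $q|_V$ has rank at least three while the right-hand side has rank one or two. Condition (d) excludes finitely many real lines of values for the surjective real linear map $w\mapsto(w,x_0)\in\C$.

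Multiplying $w$ by a positive integer changes neither $\kappa w$ nor the argument of $\kappa$. So we may also assume that $E_{e,w}\in\Gamma'$. Put $E_k=E_{e,kw}$ and
\[
\beta_k=E_k\beta_0=ae'+akw+\bigl(c-\tfrac12ak^2q(w)\bigr)e.
\]
Then $\beta_k/k^2$ tends to a positive multiple of $e$, which gives (i).

\emph{Step 3: the points $z_k$.} Substitute $\zeta=k^{-1/m}u$ in
\[
\frac{(\beta_k,\sigma_z)}{ak}=\frac{\psi(z)}k+(w,x(z))+\Bigl(\frac c{ak}-\frac k2q(w)\Bigr)\varphi(z).
\]
As $k\to\infty$, this function of $u\in\C$ converges locally uniformly to $\frac12q(w)(\kappa-u^m)$. Fix $u_\infty$ with $u_\infty^m=\kappa$. By Hurwitz's theorem, (ii) holds at points $z_k\neq z_0$ with
\begin{equation}\label{eq:zk}
z_k\to z_0,\qquad k^{1/m}\zeta(z_k)\to u_\infty,\qquad k\varphi(z_k)\to\kappa.
\end{equation}

\begin{claim}
For $k\gg0$, every $\delta\in\sS$ which is orthogonal to $\sigma_{z_k}$ and to some point of the segment $[h,\beta_k]$ belongs to $\Lambda$.
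\end{claim}

The Claim implies (iii). If $\delta^\perp$ misses the segment, then $(\delta,h)(\delta,\beta_k)>0$. Otherwise $\delta\in\Lambda$. By (b), for large $k$ the projection of $\beta_k$ to $\Lambda_\R$ lies in $\mathcal K$ and on none of the hyperplanes meeting $\mathcal K$. Hence $(\delta,h)=0$ and $(\delta,\beta_k)\neq0$.

\emph{Step 4: proof of the Claim.} Suppose that for infinitely many $k$ there is $\delta_k\in\sS\setminus\Lambda$ orthogonal to $\sigma_{z_k}$ and to
\[
y_k=h+\theta_k\beta_k,\qquad\theta_k\in[0,\infty],
\]
where $y_k=\beta_k$ if $\theta_k=\infty$. Then $\delta_k$ is orthogonal to the positive three-space $P_k$ spanned by $y_k$, $\operatorname{Re}\sigma_{z_k}$ and $\operatorname{Im}\sigma_{z_k}$. Notice that
\begin{equation}\label{eq:unbounded}
\text{the sequence $(\delta_k)$ has no bounded subsequence.}
\end{equation}
Indeed, if $\delta_k=\delta$ infinitely often, the zeros of $z\mapsto(\delta,\sigma_z)$ accumulate at $z_0$, so $\delta\in\Lambda$. After passing to a subsequence we are in one of three cases.

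\emph{Case 1: $k^2\theta_k$ has a finite limit.} Then $y_k\to h+\theta e$ with $\theta\geq0$, and this vector is positive. So $P_k$ converges to a positive three-space and $(\delta_k)$ is bounded, against \eqref{eq:unbounded}.

\emph{Case 2: $k^2/\theta_k$ has a finite limit.} We apply $E_k^{-1}$. By \eqref{eq:eichler}, the vector $\beta_0+\theta_k^{-1}E_k^{-1}h$, which is proportional to $E_k^{-1}y_k$, tends to $\beta_0+\theta e$ with $\theta\geq0$. This is a positive vector of $\Pi$. Moreover
\[
E_k^{-1}\sigma_{z_k}=\varphi(z_k)e'+\bigl(x(z_k)-k\varphi(z_k)w\bigr)+\psi_ke
\]
for some $\psi_k\in\C$. This vector is orthogonal to $\beta_0$, so $\psi_k=-c\varphi(z_k)/a\to0$. By \eqref{eq:zk} it tends to $x_0-\kappa w$.

Hence $E_k^{-1}P_k$ converges to a positive three-space, and we may assume that $E_k^{-1}\delta_k$ is a constant $\delta\in\sS$. Write $\delta=\delta_\Pi+v$ with $\delta_\Pi\in\Pi$ and $v\in V'$. Since $\delta_\Pi$ is orthogonal to $\beta_0+\theta e$, we have $q(\delta_\Pi)\leq0$ and so $q(v)\geq-C$. We have $v\neq0$, because $\Pi$ does not meet $\sS$. Finally $(v,x_0-\kappa w)=0$. Thus $v\in F$, and (c) is violated.

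\emph{Case 3: $k^2\theta_k\to\infty$ and $k^2/\theta_k\to\infty$.} The projection of $e$ to $P_k$ has square
\[
\varepsilon_k=\frac{(e,y_k)^2}{q(y_k)}+\frac{2|\varphi(z_k)|^2}{(\sigma_{z_k},\bar\sigma_{z_k})}.
\]
We have $(e,y_k)=(e,h)+a\theta_k$ and $q(y_k)\geq2\theta_k(h,\beta_k)$. The first term is therefore $O\bigl(1/(k^2\theta_k)+\theta_k/k^2\bigr)$, and $\varepsilon_k\to0$. The projection of $e$ to the negative definite space $P_k^\perp$ has square $-\varepsilon_k$, so $(\delta_k,e)^2\leq C\varepsilon_k$ by Cauchy--Schwarz. As $(\delta_k,e)$ is an integer, it vanishes for large $k$. Thus
\[
\delta_k=v_k+t_ke,\qquad v_k\in V',\quad t_k\in\Q,\quad -C\leq q(v_k)<0.
\]
Let $h_V$ be the projection of $h$ to $V$. The two orthogonality relations read
\[
(v_k,x(z_k))+t_k\varphi(z_k)=0,\qquad (v_k,h_V+a\theta_kkw)+t_k(e,y_k)=0.
\]
Eliminating $t_k$, we see that $v_k$ is orthogonal to
\[
x(z_k)-\frac{\varphi(z_k)}{(e,y_k)}\,h_V-\mu_k\,k\varphi(z_k)\,w,\qquad\mu_k=\frac{a\theta_k}{(e,h)+a\theta_k}\in[0,1].
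\]
Along a subsequence this vector tends to $x_0-\mu\kappa w$ for some $\mu\in[0,1]$. So $(v_k)$ is bounded, and we may assume that $v_k$ is a constant $v\in F$. Then $t_k=-g_v(z_k)$. By \eqref{eq:unbounded}, $g_v$ has a pole at $z_0$, say with leading term $c_v\zeta^{-j}$. By \eqref{eq:zk}, the real numbers $-k^{-j/m}t_k$ tend to $c_vu_\infty^{-j}$. Hence $c_v^m\kappa^{-j}=(c_vu_\infty^{-j})^m$ is real, and (d) is violated.

This proves the Claim and the proposition.
\end{proof}

\section{Applications}

Both theorems of the introduction follow from a statement about families. A complex point of an irreducible $\Qb$-variety is called \emph{generic} if it lies on no proper closed $\Qb$-subvariety.

\begin{theorem}\label{thm:family}
Let $\mathcal X\to W$ be a smooth projective family of IHS manifolds with $b_2\geq5$ over a smooth irreducible variety, and let $\mathcal H$ be a relatively ample line bundle, all defined over $\Qb$. Assume that the period map is not constant. Then, for every generic $t\in W(\C)$, the fibre $X_t$ contains prime divisors with classes proportional to $c_1(\mathcal H_t)$, ruled by integral rational curves of arbitrarily large degree.
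\end{theorem}

\begin{proof}
Choose a small disc $\Delta\subset W(\C)$ on which the period map is not constant, and a marking near $\Delta$. This determines $L$, $\fM$, the periods $\sigma_z$ and the class $h=c_1(\mathcal H_z)$. Write $s=s_h$, and let $\beta_0$ be given by Proposition \ref{prop:orbit}.

Choose an integer $r>0$ such that $r\,s(L)\subset L$ and
\[
r\Bigl(R-\frac{(R,\beta)}{q(\beta_0)}\beta\Bigr)\in L\qquad\text{for all }R,\beta\in L^\vee.
\]
Put $C_1=\max\{C_0,\ r^2(4+q(\beta_0))\}$. We apply Proposition \ref{prop:walls} with $\Gamma'=\Gamma_h$ and $C=r^2C_1$. Fix a large $k$ and let $Y=X_{z_k}$.

\begin{claim}
The classes $\beta_k$ and $s\beta_k$ are ample, and are ruling classes on $Y$.
\end{claim}

Let $\beta$ be either of them. It is a minimal ruling class, with $q(\beta)=q(\beta_0)$ and $(\beta,h)>0$. It is of type $(1,1)$ on $Y$, because $s\sigma_{z_k}=-\sigma_{z_k}$. For $\delta\in\sS(C_1)\cap\NS(Y)$, both $\delta$ and $r\,s\delta$ lie in $\sS(C)\cap\NS(Y)$. Item (iii) of Proposition \ref{prop:walls} therefore gives
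\begin{equation}\label{eq:nowall}
(\delta,\beta)\neq0\quad\text{and}\quad(\delta,h)(\delta,\beta)\geq0\qquad\text{for all }\delta\in\sS(C_1)\cap\NS(Y).
\end{equation}
The ample class $h$ lies on none of the walls in (F3). By \eqref{eq:nowall}, $\beta$ lies strictly on the same side of each of them, so it is ample.

Let $R$ be the ruling class on $Y$ given by Lemma \ref{lem:persist} for $\beta$. Since $\beta$ is ample, $0<(R,\beta)\leq q(\beta)$. By Lemma \ref{lem:ruling}(3), the projection $R'$ of $R$ to $\beta^\perp$ satisfies
\[
q(R')=q(R)-\frac{(R,\beta)^2}{q(\beta)}\geq-4-q(\beta_0).
\]
If $R'\neq0$, then $q(R')<0$ by the Hodge index theorem. So $rR'$ is an element of $\sS(C_1)\cap\NS(Y)$ orthogonal to $\beta$, which contradicts \eqref{eq:nowall}. Hence $R$ is proportional to $\beta$, and $R=\beta$ by minimality. The Claim is proved.

As $\beta_k\notin\Lambda_\Q$ and $(\beta_k,h)>0$, the classes $\beta_k$ and $s\beta_k$ are not proportional. They pair positively, being ample. By Proposition \ref{prop:reg}(2), their sum
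\[
\beta_k+s\beta_k=\frac{2(\beta_k,h)}{q(h)}\,h
\]
is a ruling class on $X_t$ for every $t\in W(\C)$ near $z_k$ at which $\beta_k$ is not of type $(1,1)$. These points form an open set, which is nonempty because $\beta_k\notin\Lambda_\Q$. By Baire's theorem it contains a generic point $t_k$. By Lemma \ref{lem:ruling}(2), $X_{t_k}$ contains a prime divisor which is $\Q$-linearly equivalent to a multiple of $\mathcal H_{t_k}$, and is ruled by integral rational curves of degree $2(\beta_k,h)$.

This property is preserved by $\operatorname{Aut}(\C/\Qb)$, which acts transitively on the generic points of $W$. It therefore holds at every generic point, for all large $k$. The degrees $2(\beta_k,h)$ tend to infinity, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pair $(X,H)$ is defined over a finitely generated $\Qb$-subalgebra of $\C$. So it is the fibre, at a generic point, of a smooth projective family $(\mathcal X,\mathcal H)\to W$ over a smooth irreducible $\Qb$-variety. If the period map were constant, the family would be locally trivial by the local Torelli theorem. Then $X$ would be isomorphic to the fibre at a $\Qb$-point, contrary to the hypothesis. So Theorem \ref{thm:family} applies. The divisors it provides lie in multiples of $H$, because $H$ is primitive and $\operatorname{Pic}(X)=\NS(X)$. There are infinitely many of them, since a ruled divisor determines its ruling by Lemma \ref{lem:ruling}(1).
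\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By the theorem of Koll\'ar and Matsusaka \cite{KM}, the pairs $(X,H)$ in the statement form a bounded family. Using Hilbert schemes, we get an integer $\ell>0$ and a smooth projective family $(\mathcal X,\mathcal H)\to W$ of IHS manifolds with $b_2\geq5$, over a reduced scheme of finite type over $\Qb$, such that every $(X,\ell H)$ is isomorphic to a complex fibre. Call a fibre \emph{bad} if it contains fewer than $N$ ruled prime divisors proportional to $\mathcal H_t$. By Noetherian induction, it suffices to show that every smooth irreducible locally closed $\Qb$-subvariety $W'\subset W$ has a dense open $\Qb$-subset over which the bad fibres form finitely many isomorphism classes.

If the period map is constant on $W'$, all the pairs $(X_t,\mathcal H_t)$ with $t\in W'(\C)$ are isomorphic, and there is nothing to prove. Otherwise, by Theorem \ref{thm:family}, the geometric generic fibre contains $N$ distinct ruled prime divisors proportional to $\mathcal H$. These divisors and their rulings are defined over a finite extension of $\Qb(W')$. They spread out over a variety which is generically finite and dominant over $W'$. After shrinking this variety, they are distinct, geometrically integral and ruled in every fibre. Its image contains a dense open subset of $W'$, over which no fibre is bad.
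\end{proof}

\end{document}
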